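\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\K}{\mathcal K}
\newcommand{\p}{\partial}

\begin{document}
\title{Almost complex manifolds of Kodaira dimension $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed almost complex $2n$-manifold of Kodaira dimension $n-1$ is an elliptic fibration: off the zero set of one pluricanonical section, a pluricanonical map is a proper submersion onto a smooth affine variety, and its fibers are elliptic curves. Chen and Zhang proved such a result for $n=2$, assuming a base-point-free pluricanonical map, and asked about higher dimensions. We need no assumption on base points, and for $n=2$ the fibration is defined on the whole manifold. The range is optimal: in every Kodaira dimension from $1$ to $n-2$, the fibers can be of general type.
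\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By a theorem of Iitaka, the pluricanonical maps of a compact complex manifold of positive Kodaira dimension stabilize to a fibration whose general fiber has Kodaira dimension zero \cite{Ue}. In particular, when these fibers are curves they are elliptic. In this paper we determine when the statement on the fibers survives without integrability.

Let $(X,J)$ be a closed almost complex $2n$-manifold and $\K_X=\Lambda^{n,0}X$. The operator $\bar\p$ extends to $\K_X^{\otimes m}$ by the Leibniz rule. Its kernel $H^0(X,\K_X^{\otimes m})$ has finite dimension $P_m$ \cite{CZ1}. A basis defines the pluricanonical map $\Phi_m$ to $\CP^{P_m-1}$, which is pseudoholomorphic off the base locus.

\begin{defn}[\cite{CZ2}]
The Kodaira dimension $\kappa_J(X)$ is $-\infty$ if $P_m=0$ for all $m>0$. Otherwise it is the largest complex dimension of the image of a map $\Phi_m$, that is, the largest complex rank of $d\Phi_m$.
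\end{defn}

Chen and Zhang showed that $\kappa_J(X)=n$ forces $J$ to be integrable, while every smaller value occurs for non-integrable structures \cite{CZ2}. Their structure theorem for the next value says that if $n=2$, $\kappa_J(X)=1$ and a pluricanonical map is base-point-free, then $X$ is a pseudoholomorphic elliptic fibration \cite[Theorem 1.4]{CZ2}. In \cite[Section 5.4]{CZ2} they ask whether there is an Iitaka fibration in general, and whether Kodaira dimension $n-1$ always gives an elliptic fibration over a complex manifold. (The latter question is phrased for the growth rate $\kappa^J$ of the plurigenera. We use $\kappa_J$, as their theorem does.) Other work has computed examples and studied deformations \cite{CNT,Ca}, and has described images and singularity subsets of pseudoholomorphic maps in dimension four \cite{Z2}. We know of no structure theorem beyond the one just quoted.

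Our main result holds in all dimensions and assumes nothing about base points.

\begin{thm}\label{main}
Let $(X,J)$ be a closed almost complex $2n$-manifold with $n\ge2$ and $\kappa_J(X)=n-1$. There are a nonzero section $t\in H^0(X,\K_X^{\otimes\ell})$ for some $\ell>0$, a smooth affine variety $Y^0$ of dimension $n-1$, and a pseudoholomorphic map
$$\pi:X^0=\{t\ne0\}\longrightarrow Y^0$$
with the following properties.
\begin{enumerate}
\item The map $\pi$ is a proper surjective submersion, and every fiber is an elliptic curve.
\item The regular functions on $Y^0$ are exactly the quotients $s/t^j$ with $s\in H^0(X,\K_X^{\otimes j\ell})$ and $j\ge0$. For all large $j$, the map $\Phi_{j\ell}|_{X^0}$ is $\pi$ followed by an embedding of $Y^0$ as a Zariski open subset of a projective variety.
\end{enumerate}
\end{thm}

The complement of $X^0$ has Hausdorff codimension at least two. In dimension four the fibration extends across it.

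\begin{thm}\label{four}
Let $(X,J)$ be a closed almost complex $4$-manifold with $\kappa_J(X)=1$. There is a pseudoholomorphic map $\pi:X\to C$ onto a compact Riemann surface whose fibers are connected and, with finitely many exceptions, smooth elliptic curves. Moreover $c_1(X)^2\le0$, the canonical ring $R=\bigoplus_mH^0(X,\K_X^{\otimes m})$ is finitely generated, and $C=\operatorname{Proj}R$.
\end{thm}

For tamed $J$ in dimension four, \cite[Theorem 1.5]{CZ2} bounds the almost complex Kodaira dimension above by the symplectic Kodaira dimension $\kappa^s$ of \cite{Li}. We obtain equality whenever $\kappa_J$ is positive.

\begin{cor}\label{symp}
Let $(X,J)$ be a closed almost complex $4$-manifold.
\begin{enumerate}
\item If $J$ is tamed and $\kappa_J(X)>0$, then $\kappa_J(X)=\kappa^s(X)$.
\item If $c_1(X)^2>0$ and $J$ is not integrable, then $P_m\le1$ for all $m$.
\end{enumerate}
\end{cor}

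Theorem \ref{main} has no analogue in lower Kodaira dimension.

\begin{thm}\label{sharp}
Let $Y$ be a projective manifold of dimension $k\ge1$ with ample canonical bundle. Let $F$ be any compact complex manifold with $\dim_\C F\ge2$ and $\kappa(F)\ge0$. Arbitrarily $C^\infty$-close to the product structure on $X=Y\times F$ there is an almost complex structure $J$ such that $\kappa_J(X)=k$, and $\Phi_m$ is the projection to $Y$ followed by an embedding for all large and divisible $m$. The fibers of the projection are biholomorphic to $F$.
\end{thm}

One can take $F$ projective of general type, and then $J$ is tamed. Thus, for $1\le k\le n$, Iitaka's statement on the fibers holds for all closed almost complex $2n$-manifolds with $\kappa_J=k$ if and only if $k\ge n-1$.

The difficulty in Theorem \ref{main} is to show that the general fiber does not meet the base locus. In complex geometry this is done by extending sections from the fibers, and Theorem \ref{sharp} shows that such extension fails here. We prove instead that a zero of a pluricanonical section on a one-dimensional fiber forces the Nijenhuis tensor to vanish along that fiber (Lemma \ref{rigid}). The same lemma gives an integrability criterion.

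\begin{thm}\label{genus}
Let $f:X\to Y$ be a pseudoholomorphic map from a closed almost complex $2n$-manifold onto a complex manifold of complex dimension $n-1$. Suppose the components of its regular fibers have genus at least two. If $P_m>0$ for some $m>0$, then $J$ is integrable.
\end{thm}

To use Lemma \ref{rigid} at the base locus we need two auxiliary tools, proved in Section \ref{zero}. The first adapts the weighted blow-ups of Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and of McQuillan \cite{McQ}; see also \cite{Br}. The method is theirs, and what has to be added is the compatibility of the centers with $J$. The second is Siegel's dimension count \cite{Si}, carried out on pseudoholomorphic discs. Section \ref{fib} proves Theorems \ref{genus} and \ref{main}, Section \ref{dimfour} treats dimension four, and Section \ref{ex} contains the examples.

All almost complex structures are smooth, and closed manifolds are connected.

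\section{Zero sets of pseudoholomorphic sections}\label{zero}
In this section $M$ is an almost complex $2n$-manifold, not necessarily compact. Functions and vector fields are smooth and complex valued.

\subsection{Stable ideals}
Call a sheaf of ideals $I$ of smooth functions \emph{stable} if it is locally finitely generated and preserved by all vector fields of type $(0,1)$. Equivalently, a column $f$ of local generators satisfies $\bar\p f=Af$ for a matrix $A$ of $(0,1)$-forms. Write $Z(I)$ for the zero set. Products of stable ideals are stable, and so are pullbacks by pseudoholomorphic maps. The coefficients of pseudoholomorphic sections in a smooth frame generate a stable ideal. This applies to $df_1\wedge\dots\wedge df_k$ for pseudoholomorphic functions $f_i$, since that is a closed $(k,0)$-form.

We use the following standard fact \cite{De,IR}.
\begin{itemize}
\item[(D)] Every neighborhood $M'$ of a point contains a neighborhood $V$ of that point such that, for any $a,b\in V$, there is a pseudoholomorphic map $u$ from the unit disc to $M'$ with $u(0)=a$ and $u(1/2)=b$.
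\end{itemize}
On a disc, $\bar\p f=Af$ says that $f$ is a holomorphic section of a holomorphic bundle. So (D) gives \emph{unique continuation}: if $M$ is connected and a stable ideal vanishes to infinite order at one point, then it is zero.

\subsection{Local principalization}
\begin{prop}\label{princ}
Let $I$ be a stable ideal whose zero set has empty interior, and let $K\subset M$ be compact.
\begin{enumerate}
\item There are finitely many pseudoholomorphic maps $\sigma_\alpha:U_\alpha\to M$ from almost complex $2n$-manifolds, and compact sets $K_\alpha\subset U_\alpha$ whose images cover $K$, with the following property. The ideal $\sigma_\alpha^*I$ is generated by one function $h_\alpha$ with nowhere dense zero set, and $\sigma_\alpha$ is a local diffeomorphism where $h_\alpha\ne0$.
\item There are finitely many pseudoholomorphic maps $\tau_\beta:M_\beta\to M$ from almost complex $(2n-2)$-manifolds, with images in $Z(I)$, and compact sets $L_\beta\subset M_\beta$ whose images cover $Z(I)\cap K$.
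\end{enumerate}
\end{prop}
\begin{proof}
It suffices to treat a small compact neighborhood of a point $p$. This is trivial if $p\notin Z(I)$, so let $p\in Z(I)$. In Steps 1 and 2 we work with germs at $p$.

\smallskip
\emph{Step 1: the weights.} We construct functions $x_1,\dots,x_r$ with independent differentials at $p$, and rational numbers $w_1\ge\dots\ge w_r>0$. Suppose the first $i\ge0$ of each have been found. For $j\le i+1$, say that a vector field has \emph{type $j$} if it annihilates $x_1,\dots,x_{j-1}$. An \emph{$i$-word} is a possibly empty composition $D$ of vector fields, each labeled by a type $j\le i$ that it has. Its weight $|D|$ is the sum of the corresponding $w_j$. We require:
\begin{itemize}
\item[(A)] $Df(p)=0$ for all $f\in I$ and all $i$-words with $|D|<1$;
\item[(B)] for $j\le i$, we have $x_j=D_jf_j$ with $f_j\in I$ and $D_j$ a $j$-word of weight $1-w_j$.
\end{itemize}

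Consider the functions $Y_1\cdots Y_bDf$, where $f\in I$, $D$ is an $i$-word with $|D|<1$, and the $Y$'s have type $i+1$. If they all vanish at $p$, stop and put $r=i$. By unique continuation this does not happen for $i=0$. Otherwise choose one that is nonzero at $p$ and maximizes $(1-|D|)/b$. Here $b\ge1$ by (A), and the maximum exists because $|D|$ takes finitely many values. Put
$$w_{i+1}=(1-|D|)/b,\qquad x_{i+1}=Y_2\cdots Y_bDf .$$
For $i\ge1$ the $Y$'s also have type $i$, so (A) gives $w_{i+1}\le w_i$. Applying $Y_1$ shows that $dx_{i+1}(p)$ is independent of the earlier differentials. Condition (B) is clear. For $j\le i$, the commutator of fields of types $j$ and $i+1$ has type $j$. Hence every $(i+1)$-word is a sum of words of no greater weight in which the fields labeled $i+1$ stand on the left. Condition (A) for $i+1$ now follows from maximality.

At stage $i$, for $\lambda>0$, let $G^\lambda$ be the ideal generated by the products $\prod_sD_sg_s$, where $g_s\in I$, the $D_s$ are $i$-words with $|D_s|<1$, and $\sum_s(1-|D_s|)\ge\lambda$. Let $G^\lambda$ be the whole ring for $\lambda\le0$. Then $G^\lambda G^\mu\subset G^{\lambda+\mu}$ and $x_j\in G^{w_j}$. A field of type $j\le i$ maps $G^\lambda$ to $G^{\lambda-w_j}$.

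We claim, by induction on $i$, that every $(0,1)$-field $L$ preserves each $G^\lambda$. The induction hypothesis gives $Lx_l\in G^{w_l}$ for $l<i$. Choose fields $\p_l$ with $\p_lx_m=\delta_{lm}$, so that $\p_l$ has type $l$. If $Y$ has type $j\le i$, then
$$[L,Y]=-\sum_{l<j}(YLx_l)\,\p_l+Y'$$
with $Y'$ of type $j$ and $YLx_l\in G^{w_l-w_j}$. So $[L,Y]$ maps $G^\lambda$ to $G^{\lambda-w_j}$. Since $LI\subset I$, induction on the length of $D$ gives $LDf\in G^{1-|D|}$ for $f\in I$. This proves the claim.

In particular $Lx_j\in G^{w_j}$ vanishes at $p$. So the $dx_j(p)$ have type $(1,0)$, and the construction stops with $r\le n$. Put $w_j=0$ for $j>r$ and $w=(w_1,\dots,w_n)$. By (B), each nonzero $w_j$ has the form $(1-\sum_{l<j}b_lw_l)/b$ with integers $b_l\ge0$ and $b\ge1$. For fixed $w_1,\dots,w_{j-1}$ these numbers contain no infinite increasing sequence. Therefore \emph{there is no infinite lexicographically increasing sequence of such vectors $w$}.

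\smallskip
\emph{Step 2: the center.} Extend $x'=(x_1,\dots,x_r)$ to smooth complex coordinates $x_1,\dots,x_n$ centered at $p$, with all $dx_j(p)$ of type $(1,0)$. Put $H=\{x'=0\}$. The $(0,1)$-fields are spanned by
$$L_j=\p_{\bar x_j}+\sum_lA_{lj}\p_{x_l},\qquad A_{lj}(p)=0,\qquad A_{lj}=L_jx_l\in G^{w_l}.$$
Let $F^\lambda$ be the ideal generated by the monomials $x'^{\alpha}$ with $w\cdot\alpha\ge\lambda$. We show that $G^\lambda\subset F^\lambda$.

The ideal $G^+=\bigcup_{\lambda>0}G^\lambda$ is generated by finitely many derivatives of the generators of $I$. It is preserved by the $L_j$, and hence by
$$L'_j=\p_{\bar x_j}+\sum_{l>r}A_{lj}\p_{x_l}.$$
By finite generation, this holds on a fixed neighborhood of $p$. The $L_j'$ with $j>r$ are tangent to $H$ and define an almost complex structure on it, for which $G^+|_H$ is stable. Since the construction stopped, $G^+|_H$ vanishes to infinite order at $p$. Hence $G^+|_H=0$.

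Next, $\p_{\bar x'}^\gamma g$ vanishes on $H$ for all $g\in G^+$ and all $\gamma$. This follows by induction on $|\gamma|$ from $\p_{\bar x_j}g=L_j'g-\sum_{l>r}A_{lj}\p_{x_l}g$, because $L'_jg\in G^+$ and the $\p_{x_l}$ with $l>r$ are tangent to $H$.

Now let $g\in G^\lambda$. Then $\p_{x'}^\alpha g\in G^+$ whenever $w\cdot\alpha<\lambda$. So the Taylor expansion of $g$ along $H$ contains only monomials $x'^\alpha\bar x'^\gamma$ with $w\cdot\alpha\ge\lambda$. By Borel's lemma, $g$ is the sum of an element of $F^\lambda$ and a function $g_0$ that is flat along $H$. Also $g_0\in F^\lambda$, since for large $c$
$$g_0=\sum_{j\le r}x_j^c\cdot\frac{\bar x_j^c\,g_0}{|x_1|^{2c}+\dots+|x_r|^{2c}} .$$
We conclude that
\begin{equation}\label{adm}
I\subset F^1,\qquad A_{lj}\in F^{w_l}.
\end{equation}

\smallskip
\emph{Step 3: the blow-up.} Choose an integer $e>0$ such that all $e_j=ew_j$ are integers. For each $i\le r$ define a map $\sigma=\sigma_i$ by
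$$x_i=u^{e_i},\qquad x_j=u^{e_j}y_j\quad(j\ne i).$$
It is a local diffeomorphism where $u\ne0$. Let $Q_i$ be the compact set where $u=0$, $|y_j|\le1$ for $j\le r$, and $y_j=0$ for $j>r$. The images of any neighborhoods of $Q_1,\dots,Q_r$ cover a neighborhood of $p$: given $x$, choose $i\le r$ maximizing $|x_i|^{1/e_i}$.

We have $\p_{x_l}=u^{-e_l}\p_{y_l}$ for $l\ne i$, and $\p_{x_i}=e_i^{-1}u^{-e_i}(u\p_u-\sum_{l\ne i}e_ly_l\p_{y_l})$. By \eqref{adm}, the field $\sum_lA_{lj}\p_{x_l}$ therefore lifts to a smooth field $ua_j\p_u+\sum_{l\ne i}b_{lj}\p_{y_l}$, with $b_{lj}=\sigma^*A_{lj}$ for $l>r$. Where $u\ne0$, the pullbacks of the $(1,0)$-forms are spanned by
$$du-u\sum_ja_j\,\sigma^*d\bar x_j,\qquad dy_l-\sum_jb_{lj}\,\sigma^*d\bar x_j .$$
At a point of $Q_i$ these forms are $du$, the $dy_l$ with $l>r$, and, for $l\le r$, the $dy_l$ plus combinations of $d\bar u$ and the $d\bar y_m$ with $m>r$. With their conjugates they form a coframe. So they define a smooth almost complex structure near $Q_i$, for which $\sigma$ is pseudoholomorphic and the ideal $(u)$ is stable. In particular $\{u=0\}$ is an almost complex hypersurface, and it is mapped into $H\subset Z(I)$.

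By \eqref{adm}, $\sigma^*I=u^eI'$, where $I'$ is generated by the smooth functions $f'=u^{-e}\sigma^*f$, $f\in I$. The ideal $I'$ is stable and its zero set has empty interior. If the proposition holds for $I'$ near every point of every $Q_i$, then it holds for $I$ near $p$: compose with the $\sigma_i$, and in (2) add the hypersurfaces $\{u=0\}$. By the last sentence of Step 1, it remains to prove the following.

\smallskip
\emph{Step 4: if $q\in Q_i\cap Z(I')$, then any weight vector $v$ constructed for $I'$ at $q$ is lexicographically greater than $w$.} For $f\in I$, let $f^0\in\C[x']$ be the sum of the monomials $x'^\alpha$ of weight $1$ in the Taylor series of $f$ at $p$. A field $Y$ of type $j\le r$ maps $F^\lambda$ to $F^{\lambda-w_j}$. On the corresponding leading polynomials it acts as the constant field
$$Y^0=\sum_{l\ge j,\ w_l=w_j}(Yx_l)(p)\,\p_{x_l},$$
which also has type $j$. Thus (B) gives polynomial identities $x_j=D_j^0f_j^0$, where $D^0_j$ is a word in constant fields with the same labels as $D_j$.

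Let $\xi\in\C^r$ have coordinates $\xi_i=1$ and $\xi_j=y_j(q)$ for $j\ne i$. Let $\mathcal R$ be the ring of formal Taylor series at $q$, with one more formal variable $c-1$. Define a surjection $\rho:\mathcal R\to\C[[x'-\xi]]$ as follows. Set $u$, the $y_j$ with $j>r$, and all conjugate variables centered at $q$ equal to zero. Then change the remaining variables by $x_i=c^{e_i}$ and $x_j=c^{e_j}y_j$. By weighted homogeneity, $\rho(c^ef')=f^0$.

Write $\mathcal R=\C[[z_1,\dots,z_{2n+1}]]$, where $z_1,\dots,z_n$ are the coordinates of Step 2 for $I'$, and the other variables are their conjugates and $c-1$. Give $z_j$ the weight $v_j$, with $v_j=0$ for $j>n$. Let $\nu(g)$ be the least weight of a monomial of $g$. By \eqref{adm} for $I'$, we have $\nu(c^ef')\ge1$.

Suppose $v\le w$. We prove by induction on $j\le r$ that $\xi_j=0$, that $v_j=w_j$, and that we can arrange $\rho(z_j)=x_j$ without changing $\nu$. This contradicts $\xi_i=1$.

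Assume these statements for smaller indices, so that $v_j\le w_j$. A constant field $Y^0$ of type $l\le j$ lifts through $\rho$ to a derivation $\sum_{m\ge l}a_m\p_{z_m}$ of $\mathcal R$: let $a_m$ be any lift of $Y^0\rho(z_m)$. This derivation lowers $\nu$ by at most $v_l\le w_l$. Apply the lifted word $D_j^0$ to $c^ef'_j$. We get $g\in\mathcal R$ with $\rho(g)=x_j$ and $\nu(g)\ge w_j>0$. So $g$ is not a unit, and $\xi_j=0$. The linear part of $g$ then involves some $z_m$ with $m\ge j$, whence
$$w_j\le\nu(g)\le v_m\le v_j\le w_j .$$
Thus $v_j=w_j$. Also $g=az_m+g_1$, where $a$ is a unit, $g_1$ is free of $z_m$, and $\nu(g_1)\ge v_m$. Replacing $z_m$ by $g$ therefore does not change $\nu$. Interchanging the indices $m$ and $j$ completes the induction.
\end{proof}

By (2), $Z(I)$ has Hausdorff dimension at most $2n-2$. We call a closed set with this property \emph{thin}. A thin set disconnects no connected open set. A locally bounded pseudoholomorphic section extends across a thin set. Indeed, cutoff functions with gradients tending to zero in $L^1$ show that it is a weak solution, and elliptic regularity applies.

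\subsection{Algebraicity of images}
\begin{lem}\label{siegel}
Let $g_\beta:M_\beta\to\CP^N$ be finitely many pseudoholomorphic maps of complex rank at most $r$. Suppose there are compact sets $L_\beta\subset M_\beta$ with
$$S:=\bigcup_\beta g_\beta(L_\beta)=\bigcup_\beta g_\beta(M_\beta).$$
Then the Zariski closure of $S$ has dimension at most $r$.
\end{lem}
\begin{proof}
For a homogeneous polynomial $P$ of degree $d$, put $\|P\|=\max_S|P(y)|/|y|^d$. Let $c=2\sqrt{N+1}$. Cover the $L_\beta$ by finitely many open sets $V\subset M'$ as in (D), where each $M'$ is mapped into some set $\{c|y_j|>|y|\}$. In each $V$ choose a point $a$ near which $g_\beta$ has constant rank. The image of a small neighborhood of $a$ is a complex submanifold of dimension at most $r$. So at most $e^r$ linear conditions on $P$ make $f=(P/y_j^d)\circ g_\beta$ vanish to order $e$ at $a$.

Impose these conditions for every $V$. Since $|f|\le c^d\|P\|$ on $M'$, the Schwarz lemma on the discs of (D) gives $|f|\le2^{-e}c^d\|P\|$ on $V$. Hence $\|P\|\le2^{-e}c^d\|P\|$. Taking $e$ to be a suitable fixed multiple of $d$, we get $\|P\|=0$. The Hilbert function of $S$ is therefore $O(d^r)$.
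\end{proof}

\section{The elliptic fibration}\label{fib}
In this section we prove Theorems \ref{genus} and \ref{main}. We write $k=n-1$.

\subsection{The Nijenhuis tensor along a fiber}
\begin{lem}\label{rigid}
Let $w=(w_1,\dots,w_k):U\to\C^k$ be a pseudoholomorphic submersion from an almost complex $2n$-manifold, and let $F$ be a connected component of a fiber. Suppose $s\in H^0(U,\K_U^{\otimes m})$, $m>0$, is not identically zero on $F$. If $s$ has a zero on $F$, or if the Nijenhuis tensor $N_J$ vanishes at all points of a nonempty open subset of $F$, then $N_J$ vanishes at all points of $F$.
\end{lem}
\begin{proof}
Isothermal coordinates depend smoothly on parameters. So near any point of $F$ there are smooth coordinates $(z,w)$ with $z$ holomorphic on each fiber. Put $dw=dw_1\wedge\dots\wedge dw_k$, and choose a $(1,0)$-form $\theta$ with $\theta\wedge dw\ne0$. Since the $dw_j$ are closed, $N_J$ vanishes exactly where $(d\theta)^{0,2}$ does.

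We compute modulo the differential ideal generated by $dw_1,\dots,dw_k$. The $(0,1)$-forms annihilate $\p/\p z$. Hence they map isomorphically to the span of $d\bar z,d\bar w_1,\dots,d\bar w_k$ in the quotient. We can thus write
$$(d\theta)^{0,2}\equiv\sum_\mu c_\mu\,\epsilon_\mu ,$$
where the $\epsilon_\mu$ are the wedge products of two of these differentials. The $c_\mu$ are smooth, and their common zeros are the zeros of $N_J$.

Write $s=\varphi\,(\theta\wedge dw)^{\otimes m}$. Where $\varphi\ne0$, choose a local root $h=\varphi^{1/m}$ and put $\Omega=h\theta\wedge dw$. Then $\bar\p\Omega=0$, so $d\Omega$ has type $(n-1,2)$ and
$$d\Omega=h\,(d\theta)^{0,2}\wedge dw .$$
Applying $d$ gives $\sum_\mu d(hc_\mu)\wedge\epsilon_\mu\equiv0$. The terms containing $dz$ give $\p_z(hc_\mu)=0$.

The restriction $s|_F$ is a nonzero holomorphic section of a holomorphic line bundle, so its zeros are isolated. By continuity, the smooth function $\varphi c_\mu^m$ is therefore \emph{antiholomorphic} on $F$, including at the zeros of $\varphi$. It follows that the interior in $F$ of the zero set of $N_J$ is closed. As $F$ is connected, it suffices to show that this interior is nonempty.

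Suppose $s$ vanishes at the point $z=0$ of $F$. Then $\varphi|_F$ is $z$ times a smooth function. So the Taylor series of $\varphi c_\mu^m|_F$ is a power series in $\bar z$ alone that is divisible by $z$. It must be zero. Hence all $c_\mu$ vanish on $F$ near $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Let $0\ne s\in H^0(X,\K_X^{\otimes m})$. By Sard's theorem and unique continuation, the points of regular fibers at which $s\ne0$ are dense in $X$. Let $F$ be the component of the fiber through such a point, and $g$ its genus. Its normal bundle is trivial, so $\K_X^{\otimes m}|_F$ has degree $m(2g-2)>0$. Thus $s$ has a zero on $F$, and $N_J=0$ along $F$ by Lemma \ref{rigid}. By density $N_J=0$, and the Newlander--Nirenberg theorem applies.
\end{proof}

\subsection{Compactness of the general fiber}
Assume now that $\kappa_J(X)=k\ge1$. Choose sections $s_0,\dots,s_k$ of some $\K_X^{\otimes m}$, with common zero set $B$, such that
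$$\phi=[s_0:\dots:s_k]:X\setminus B\longrightarrow\CP^k$$
has complex rank $k$ somewhere. Let $Z$ be the union of $B$ and the critical set of $\phi$. The set $B$ is thin, so $X\setminus B$ is connected. By unique continuation and Proposition \ref{princ}, $Z$ is thin too. Let $S\subset\CP^k$ be the set of limits of sequences $\phi(x_j)$, where $x_j\in X\setminus B$ converges to a point of $Z$. It contains the critical values of $\phi$.

\begin{prop}\label{bad}
The set $S$ lies in an algebraic hypersurface.
\end{prop}
\begin{proof}
Apply Proposition \ref{princ}(1) to the ideal of $s_0,\dots,s_k$, with $K=X$. In a local frame, the quotients $(s_j\circ\sigma_\alpha)/h_\alpha$ are smooth and have no common zero. So $\phi\circ\sigma_\alpha$ extends to a pseudoholomorphic map $\phi_\alpha:U_\alpha\to\CP^k$.

The set $Z_\alpha=\sigma_\alpha^{-1}(Z)$ is the union of $\{h_\alpha=0\}$ and the critical set of $\phi_\alpha$. It is thus the zero set of a stable ideal, and it has empty interior. Apply Proposition \ref{princ}(2) to it on a compact neighborhood of $K_\alpha$, and put $g_\beta=\phi_\alpha\circ\tau_\beta$. We let $\beta$ run over the maps obtained for all $\alpha$. Lifting sequences to the $K_\alpha$ gives the first of the inclusions
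\begin{equation}\label{S}
S\subset\bigcup_\alpha\phi_\alpha(Z_\alpha\cap K_\alpha)\subset\bigcup_\beta g_\beta(L_\beta)\subset\bigcup_\beta g_\beta(M_\beta)\subset S .
\end{equation}
The last holds because $\{h_\alpha\ne0\}$ is dense. By Lemma \ref{siegel}, it suffices to show that every $g_\beta$ has rank less than $k$. Suppose not. Then $S$ has nonempty interior.

Let $\Sigma$ be the union of the images of the critical points of the $\phi_\alpha$ in $K_\alpha$ and of the $g_\beta$ in $L_\beta$. It is compact and contains the critical values of $\phi$. These critical points have real rank at most $2k-2$. So $\Sigma$ has Hausdorff dimension at most $2k-2$, by the Sard--Federer theorem \cite[3.4.3]{Fe}. Since $\phi$ is a submersion off $Z$, the open set
$$X'=\{x\in X\setminus B:\phi(x)\notin\Sigma\}$$
has thin complement. It is therefore dense and connected. Call the connected components of the fibers of $\phi|_{X'}$ \emph{leaves}. They are Riemann surfaces, closed in $X\setminus B$.

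Let $q\in Z_\alpha\cap K_\alpha$ and $y=\phi_\alpha(q)\notin\Sigma$. Then $\phi_\alpha$ is a submersion near $q$, so $h_\alpha(q)=0$ and $\sigma_\alpha(q)\in B$. Each $M_\beta$ has complex dimension $k$, so $g_\beta^{-1}(y)\cap L_\beta$ is finite. Hence a small closed disc $\Delta$ around $q$ in $\phi_\alpha^{-1}(y)$ meets $Z_\alpha$ only at $q$. The image $\sigma_\alpha(\Delta\setminus\{q\})$ lies in a single leaf, which is noncompact. We call $q$ an \emph{end} of that leaf. Conversely, every noncompact leaf has an end: take a sequence in the leaf converging to a point of $B$, lift a subsequence to some $K_\alpha$, and pass to a limit. By \eqref{S}, any point of $S\setminus\Sigma$ gives an end. So a noncompact leaf exists.

We claim that all leaves are noncompact. The union of the compact leaves is open, by Ehresmann's argument. Let $F$ be a noncompact leaf, with $q$ and $\Delta$ as above. Near $\Delta$, the fibers of $\phi_\alpha$ form a smooth family of discs $\Delta_{y'}$. The ideal $(h_\alpha)$ is stable, so on each disc $h_\alpha$ is a holomorphic function times a nowhere zero function. It has positive winding number along $\p\Delta$, and therefore along $\p\Delta_{y'}$ for $y'$ near $y$. So its zero set in $\Delta_{y'}$ is finite and nonempty, and $\sigma_\alpha$ maps the complement into a noncompact leaf. Thus $F$ meets an open set contained in the union of the noncompact leaves. As $\phi|_{X'}$ is a submersion, the leaves meeting an open set have open union. So the union of the noncompact leaves is also open, and the claim follows from the connectedness of $X'$.

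Now let $F$ be any leaf, lying over $y$, with an end $q$. Choose $j$ with $y_j\ne0$, so that $s_j$ has no zero on $F$. The pullback $\sigma_\alpha^*s_j$ is a pseudoholomorphic pluricanonical form on $U_\alpha$. It vanishes at $q$, but nowhere on $\Delta\setminus\{q\}$. By Lemma \ref{rigid}, the Nijenhuis tensor of $U_\alpha$ vanishes along $\Delta$. So $N_J$ vanishes on an open subset of $F$, and hence along $F$, by Lemma \ref{rigid} again. Therefore $N_J=0$ on $X'$, and $J$ is integrable.

So $X$ is a compact complex manifold of Kodaira dimension $n-1$. By Iitaka's theorem \cite[Theorem 6.11]{Ue}, a smooth modification $\mu:\tilde X\to X$ admits a holomorphic fibration whose general fiber is an elliptic curve. Take such a fiber $E$ through a point of $\mu^{-1}(X')$ at which $\mu$ is locally biholomorphic. The bundle $\K_{\tilde X}|_E$ is trivial, so the forms $\mu^*s_j$ restrict to constants on $E$, not all zero. Then $\mu(E)$ avoids $B$, and $\phi$ is constant on it. So $\mu(E)$ is a compact leaf, a contradiction.
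\end{proof}

\subsection{The base of the fibration}
\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be a nonzero homogeneous polynomial of degree $d>0$ vanishing on $S$. Put $t=P(s_0,\dots,s_k)$, $\ell=md$ and $W=\CP^k\setminus\{P=0\}$. The section $t$ is nonzero because the image of $\phi$ has interior. So $X^0=\{t\ne0\}$ is dense and connected. By the definition of $S$, the map $\phi:X^0\to W$ is a proper submersion, hence a fiber bundle. Each component of a fiber is a compact Riemann surface with trivial normal bundle, on which $t$ trivializes $\K_X^{\otimes\ell}$. Its genus is therefore one.

The components of the fibers form a finite connected covering space $Y^0$ of $W$. Let $\pi:X^0\to Y^0$ be the quotient map. By the Riemann existence theorem \cite[XII, 5.1]{SGA}, $Y^0$ is a variety that is finite and \'etale over $W$. So it is smooth and affine. This proves (1).

Let $g$ be a regular function on $Y^0$. It is integral over the coordinate ring of $W$. Hence $|g\circ\pi|\le c\,|t|^{-j}$ for some $c$ and $j$, in any Hermitian metric on $\K_X$. The section $(g\circ\pi)t^j$ is then bounded, and it extends across the thin set $\{t=0\}$. So $g$ has the form $s/t^j$.

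Conversely, let $s\in H^0(X,\K_X^{\otimes j\ell})$. The function $s/t^j$ is constant on the fibers of $\pi$, so it is a holomorphic function $g$ on $Y^0$. In particular $\Phi_{j\ell}|_{X^0}$ factors through $\pi$. Apply Proposition \ref{princ}(1) to the base ideal of $\Phi_{j\ell}$. The extended maps on the $U_\alpha$ have rank at most $k$. Both their images and the images of the $K_\alpha$ have union $\overline{\Phi_{j\ell}(X^0)}$. By Lemma \ref{siegel}, this set lies in a variety of dimension $k$. So $g$ is algebraic over the field $\C(s_1/s_0,\dots,s_k/s_0)$. It follows that $g$ is meromorphic on a smooth projective compactification of $Y^0$, and hence rational. Having no poles on $Y^0$, it is regular.

For large $j$, the space $t^{-j}H^0(X,\K_X^{\otimes j\ell})$ contains $1$ and generators of the coordinate ring of $Y^0$. So $\Phi_{j\ell}$ induces a closed embedding of $Y^0$ in an affine chart of projective space. This proves (2).
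\end{proof}

\section{Almost complex $4$-manifolds}\label{dimfour}
In this section $n=2$. We use two earlier results. The zero set of a nonzero pseudoholomorphic section of a line bundle is a $J$-holomorphic $1$-subvariety representing its first Chern class \cite[Corollary 1.3]{Z1}. Pseudoholomorphic sections extend across isolated points \cite[Theorem 5.2]{CZ1}.

\begin{proof}[Proof of Theorem \ref{four}]
Let $C$ be the smooth compactification of the curve $Y^0$ of Theorem \ref{main}. Choose arbitrarily small disjoint discs around the points of $C\setminus Y^0$. Let $t(x)=0$ and let $V$ be a small ball around $x$. By properness, $\pi$ maps $V\cap X^0$ into the union of the discs. As $V\cap X^0$ is connected, it is mapped into one of them. So $\pi$ extends continuously to $X$, and it sends $\{t=0\}$ to $C\setminus Y^0$. The extension is pseudoholomorphic because $\{t=0\}$ is thin. The preimage of a small disc in $C$ has a dense connected subset, namely its intersection with $X^0$. Hence all fibers are connected.

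Write the zero divisor of $t$ as $\sum a_EE$. For $c\in C\setminus Y^0$, write the fiber over $c$ as $\sum n_EE$. Distinct components meet nonnegatively, and each has zero intersection number with a fiber. So the intersection form on the span of the components of fibers is negative semidefinite, by Zariski's lemma \cite[III.8.2]{BHPV}. Since $\sum a_EE$ represents $-\ell c_1(X)$, we get $c_1(X)^2\le0$.

Consider a smooth point of $\{t=0\}$ lying on a component $E$ over $c$, and a smooth family of transverse pseudoholomorphic discs near it \cite[Lemma 3.10]{Z1}. Restricting to these discs shows that $|t|$ is comparable to the $a_E$-th power of the distance to $E$. Likewise, the pullback of a local coordinate centered at $c$ is comparable to the $n_E$-th power. So for a regular function $g$ on $Y^0$, the section $(g\circ\pi)t^j$ is bounded near that point if and only if $n_E\operatorname{ord}_cg+ja_E\ge0$. If this holds for all $E$, the section extends across the smooth points, and then across the remaining finite set. By Theorem \ref{main}(2),
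$$H^0(X,\K_X^{\otimes j\ell})\cong H^0(C,\lfloor jD\rfloor),\qquad D=\sum_{c\notin Y^0}\Big(\min_{E\subset\pi^{-1}(c)}\frac{a_E}{n_E}\Big)c .$$
The $\mathbb Q$-divisor $D$ has positive degree. Hence $R'=\bigoplus_jR_{j\ell}$ is finitely generated and $\operatorname{Proj}R'=C$.

The ring $R$ is a domain by unique continuation. If $s$ is a nonzero homogeneous element of $\bigoplus_jR_{i+j\ell}$, then multiplication by $s^{\ell-1}$ embeds this $R'$-module in $R'$. So $R$ is a finite $R'$-module, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symp}]
If some $P_m\ge2$, then $\kappa_J\ge1$, and if $\kappa_J=2$, then $J$ is integrable \cite[Theorem 1.3]{CZ2}. So (2) follows from Theorem \ref{four}.

For (1), let $\omega$ tame $J$. If $\kappa_J=2$, then $X$ is a surface of general type, and $\kappa^s=2$ by \cite{DZ}. Let $\kappa_J=1$. The plurigenera grow at least linearly along a subsequence, so $\kappa^s\ge1$ by \cite[Theorem 1.5]{CZ2}. Suppose $\kappa^s=2$. Write the canonical class as $K=K_0+\sum E_i$, where the $E_i$ are exceptional classes and $K_0$ is the canonical class of the symplectic minimal model. Then $K_0^2>0$ and $K_0\cdot[\omega]>0$.

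Let $F$ be the fiber class of $\pi$, so that $F^2=K\cdot F=0$ and $F\cdot[\omega]>0$. Each $E_i$ is represented by a $J$-holomorphic subvariety, by Gromov compactness. So $E_i\cdot F\ge0$, and $K_0\cdot F\le0$. If $b^+=1$, this contradicts the light cone lemma. If $b^+>1$, then $K_0$ is also represented by a $J$-holomorphic subvariety, by Taubes' theorem \cite{Ta}, the blow-up formula and Gromov compactness. As $K_0\cdot F\le0$, its components lie in fibers. Zariski's lemma gives $K_0^2\le0$, again a contradiction.
\end{proof}

\section{Examples}\label{ex}
In this section we twist a product structure without changing the fibers of the projection. Let $Y$ and $F$ be compact complex manifolds, with local coordinates $w_1,\dots,w_k$ and $z_1,\dots,z_d$. Let $\beta=\sum\beta_jd\bar w_j$ be a $(0,1)$-form on $Y$, not identically zero. Let $V=\sum V^i\p_{z_i}$ be a smooth $(1,0)$-field on $F$. Define $J$ on $X=Y\times F$ by taking as $(0,1)$-fields
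$$\p_{\bar z_i},\qquad \p_{\bar w_j}+\beta_jV .$$
The projection to $Y$ is pseudoholomorphic, and its fibers keep their complex structure. Scaling $\beta$ brings $J$ arbitrarily close to the product structure.

The $(1,0)$-forms are spanned by the $dw_j$ and $\theta_i=dz_i-V^i\beta$. We identify the smooth bundle $\K_F\boxtimes\K_Y$ with $\K_X$ by sending $dz\wedge dw$ to $\Omega=\theta_1\wedge\dots\wedge\theta_d\wedge dw$. Modulo the $dw_j$, the $(1,1)$-part of $d\theta_i$ is $\sum_l(\p_{z_l}V^i)\,\beta\wedge\theta_l$. Hence
\begin{equation}\label{div}
\bar\p\Omega=\Big(\sum_i\p_{z_i}V^i\Big)\beta\wedge\Omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $0\ne\alpha\in H^0(F,\K_F^{\otimes\ell})$ and a coordinate ball in which $\alpha=(dz_1\wedge\dots\wedge dz_d)^{\otimes\ell}$. Let $\chi$ be a cutoff function supported in the ball and equal to $1$ near its center. Since $d\ge2$, we can put
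$$V^i=\frac1{d-1}\sum_l\p_{z_l}\big(\chi\,(\bar z_iz_l-\bar z_lz_i)\big).$$
Then $\sum_i\p_{z_i}V^i=0$ by antisymmetry, and $V^i=\bar z_i$ near the center. By \eqref{div}, $\alpha^{a}\otimes\gamma$ is pseudoholomorphic on $X$ for every $a>0$ and $\gamma\in H^0(Y,\K_Y^{\otimes a\ell})$.

Conversely, let $s\in H^0(X,\K_X^{\otimes a\ell})$. Locally over $Y$, write $s=g\,\alpha^a\otimes(dw)^{\otimes a\ell}$. Where $\alpha\ne0$, the function $g$ is pseudoholomorphic. So it is annihilated by the commutators
$$[\p_{\bar z_i},\,\p_{\bar w_j}+\beta_jV],$$
which equal $\beta_j\p_{z_i}$ near the center of the ball. On a fiber over a point where $\beta\ne0$, the meromorphic function $g$ is thus constant on an open set, and hence constant.

Choose $z_0\in F$ outside the support of $V$ with $\alpha(z_0)\ne0$. The restriction of $s/\alpha^a$ to $Y\times\{z_0\}$ is a holomorphic section $\gamma$ of $\K_Y^{\otimes a\ell}$. The difference $s-\alpha^a\otimes\gamma$ vanishes on the open set $\{\beta\ne0\}\times F$, and therefore everywhere. We have shown that
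$$H^0(X,\K_X^{\otimes a\ell})=\alpha^a\otimes H^0(Y,\K_Y^{\otimes a\ell}).$$
So for large $a$, the map $\Phi_{a\ell}$ is the projection followed by an embedding of $Y$. For any $m$, the $\ell$-th power of a quotient of two sections of $\K_X^{\otimes m}$ is pulled back from $Y$. Hence $\kappa_J(X)=k$.
\end{proof}

\begin{remk}\label{conv}
The converse of Theorem \ref{four} is false, even for tamed torus bundles over a curve $Y$ of genus at least two. Let $F$ be an elliptic curve and $V=v\,\p_z$ with $v$ nonconstant. Then $\p_zv$ is nonconstant too. If $g\,\Omega^{\otimes m}$ is pseudoholomorphic, then $g$ is constant on the fibers, and \eqref{div} gives $\bar\p g+mg(\p_zv)\beta=0$. So $g=0$ where $\beta\ne0$, and $\kappa_J(X)=-\infty$. Thus the assertion following Theorem 1.4 in \cite{CZ2}, if read as covering all such bundles, needs a further hypothesis.
\end{remk}

\section{Further discussion and open problems}
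We mention three questions that the results above leave open.

In Theorem \ref{four} the canonical ring is the section ring of a $\mathbb Q$-divisor on $C$, up to passing to a Veronese subring. We have not computed this divisor from the singular fibers. An analogue of Kodaira's canonical bundle formula would do so. By Remark \ref{conv}, a classification also needs a condition on $J$ along the smooth fibers.

For $n\ge3$ and $\kappa_J=n-1$, Theorem \ref{main} shows that the degree zero part of $R[t^{-1}]$ is finitely generated. We do not know whether $R$ itself is.

Finally, the structures of Theorem \ref{sharp} are tamed when $F$ is K\"ahler, but we do not know whether they can be chosen compatible with a symplectic form. It is possible that Iitaka's statement on the fibers holds in a wider range for almost K\"ahler manifolds.

\end{document}
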